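\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defnot}[thm]{Definition-Notation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\chr}{char}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Surjectivity of the Wahl map for graph curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding which cubic graphs give a graph curve with surjective Wahl map. In every characteristic other than $2$, we prove surjectivity whenever the graph is cyclically $70$-connected. We also compute the corank for almost all cubic graphs: it is three times the number of triangles plus twice the number of quadrilaterals. The main step turns a linear condition on the image of the Wahl map into a planar embedding of a contraction of the graph. The same tools show that the Wahl map of a general curve of genus $10$ or at least $12$ is surjective in every odd characteristic.
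\end{abstract}

\maketitle

\section{Introduction}

\noindent The Wahl map owes its place in the theory of curves to the problem of recognizing hyperplane sections of K3 surfaces. We will need it for nodal curves, where it is defined as follows.

\begin{notation}
Let $C$ be a stable curve over an algebraically closed field $k$, with dualizing sheaf $\omega_C$. The Wahl map
\[ \Phi_C : {\textstyle\bigwedge^2} H^0(\omega_C) \to H^0(\Omega^1_C \otimes \omega_C^2) \]
sends $f\tau \wedge h\tau$ to $(f\,dh - h\,df) \otimes \tau^2$, where $\tau$ is a local generator of $\omega_C$.

\noindent A {\bf cubic graph} is a finite connected simple graph $G$ with all vertices of degree $3$. Its {\bf graph curve} $C(G)$ has one smooth rational component for each vertex and one node for each edge \cite{be}. If $G$ has $2g-2$ vertices, then $C(G)$ is stable of genus $g$, and we say that $G$ has genus $g$. We write $\Phi_G$ for $\Phi_{C(G)}$, and $c_m(G)$ for the number of cycles of length $m$ in $G$.
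\end{notation}

\noindent Over the complex numbers, Wahl \cite{wa} showed that a smooth curve with surjective $\Phi_C$ lies on no K3 surface. Conversely, by Arbarello, Bruno and Sernesi \cite{abs}, a canonical curve of genus at least $11$ and Clifford index at least $3$ with nonsurjective Wahl map is a hyperplane section of a surface other than a cone.

\noindent Graph curves entered the subject with Ciliberto, Harris and Miranda \cite{chm}, who degenerated to particular ones to prove that $\Phi_C$ is surjective for a general complex curve of genus $10$ or at least $12$. Voisin \cite{vo} later gave another approach. Planar graphs behave in the opposite way. Their Wahl map is not surjective, and its corank was computed for certain families by Miranda \cite{mi}; such graphs are the basis of the study of K3 surfaces and Fano threefolds in \cite{clm}.

\noindent These two sets of examples raise the question: \emph{for which cubic graphs is $\Phi_G$ surjective?} It is the subject of Hanson's thesis \cite{ha}. The map has a part supported on the vertices and a part supported on the edges. The first is governed by planarity, and the second is obstructed by cycles of length $3$ and $4$. To our knowledge, surjectivity of the whole map has not been deduced from any bound on connectivity, and it was not known what happens for a typical cubic graph.

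\noindent We say that $G$ is {\bf cyclically $m$-connected} if it has girth at least $m$ and no set of fewer than $m$ edges separates two cycles. We say that $G$ is an {\bf $\eps$-expander} if at least $\eps|W|$ edges leave every set $W$ of at most half of the vertices. Our result is the following.

\begin{main}
Suppose that $\chr k \neq 2$.
\begin{itemize}
\item[(i)] If $G$ is a cyclically $70$-connected cubic graph, then $\Phi_G$ is surjective.
\item[(ii)] For every $\eps > 0$ there is an $N$ with the following property. If a cubic graph $G$ is an $\eps$-expander, and every connected subgraph with at most $N$ vertices has at most one cycle, then
\[ \cork \Phi_G = 3c_3(G) + 2c_4(G). \]
\item[(iii)] For $g = 10$ and for every $g \geq 12$ there is a cubic graph $G$ of genus $g$, independent of $k$, with $\Phi_G$ surjective.
\end{itemize}
\end{main}

\noindent Part (ii) answers the question for almost all graphs.

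\begin{cor}
\label{random}
Suppose that $\chr k \neq 2$, and let $G$ be chosen uniformly among the cubic graphs on $2g-2$ labelled vertices. With probability tending to $1$ as $g \to \infty$, we have $\cork \Phi_G = 3c_3(G) + 2c_4(G)$, so that $\Phi_G$ is surjective if and only if $G$ has girth at least $5$. The probability that $\Phi_G$ is surjective tends to $e^{-10/3}$.
\end{cor}

\noindent For smooth curves we obtain

\begin{cor}
\label{smooth}
\
\begin{itemize}
\item[(a)] Let $g = 10$ or $g \geq 12$. The Wahl map of a general curve of genus $g$ over $k$ is surjective if and only if $\chr k \neq 2$.
\item[(b)] Let $C$ be a smooth curve over a discretely valued field of residue characteristic other than $2$. If the stable reduction of $C$ is the graph curve of a cyclically $70$-connected cubic graph, then $\Phi_C$ is surjective. In particular, if the field has characteristic $0$, then $C$ lies on no K3 surface.
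\end{itemize}
\end{cor}

\noindent In characteristic $0$, statement (a) is the theorem of \cite{chm}. We do not obtain a classification of all cubic graphs with surjective Wahl map, and we do not expect the constant $70$ to be optimal. Some hypothesis on cuts is needed in (i), since there are $3$-connected cubic graphs of arbitrarily large girth with nonsurjective Wahl map (Remark \ref{examples}).

\noindent Here is the plan of the proof. In Section \ref{basic} we identify the dual of the cokernel of $\Phi_G$ with a space of linear relations among alternating forms, one form for each vertex and one for each edge. A relation arises whenever $G$ becomes planar after a matching is contracted. Our task is to prove a converse. The difficulty is that, when a relation is evaluated on two cycles, every edge joining them contributes. In Section \ref{paths} we therefore construct pairs of paths with prescribed ends and no edge between them, adapting an argument of Hendrey, Norin, Steiner and Turcotte \cite{hnst}. In Section \ref{vanishing} these paths give quadratic equations for the coefficients of a relation. The equations produce a planar embedding, which Euler's formula rules out. The proofs are completed in Section \ref{proofs}.

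\section{Basic results on the Wahl map of a graph curve}
\label{basic}

\noindent From now on $\chr k \neq 2$, unless stated otherwise, and $G$ is a cubic graph. We write $G[U]$ for the subgraph induced on a set $U$ of vertices. Two subgraphs are {\bf nonadjacent} if they are disjoint and no edge joins them.

\subsection{Relations}

A {\bf flow} on a graph is a $k$-valued function on oriented edges that changes sign with the orientation and sums to zero over the edges leaving any vertex. An oriented cycle is regarded as a flow with values $0, \pm 1$. We denote the space of flows on $G$ by $Z(G)$. Taking residues at the nodes identifies $H^0(\omega_{C(G)})$ with $Z(G)$.

\begin{defnot}
Let $x_{uv} \in Z(G)^*$ be evaluation on the edge $uv$, oriented from $u$ to $v$. Fix a cyclic order of the neighbours of each vertex. If the neighbours of $u$ are $v, v', v''$ in this order, we set
\[ \ell_u = x_{uv'} \wedge x_{uv''}, \qquad \alpha_{uv} = x_{uv'} - x_{uv''}, \qquad \beta_{uv} = \alpha_{uv} \wedge \alpha_{vu}. \]
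Since $x_{uv} + x_{uv'} + x_{uv''} = 0$, the form $\ell_u$ does not depend on $v$, and
\begin{equation}
\label{two}
x_{uv} \wedge \alpha_{uv} = 2\ell_u.
\end{equation}
A {\bf relation} on $G$ is a family $(\mu, \lambda)$ of scalars $\mu_u$ and $\lambda_{uv} = -\lambda_{vu}$ such that
\begin{equation}
\label{rel}
\sum_u \mu_u \ell_u + \sum_{uv} \lambda_{uv} \beta_{uv} = 0
\end{equation}
as an alternating form on $Z(G)$. The second sum has one term for each unoriented edge. We say that the relation {\bf vanishes at} $u$ if $\mu_u = 0$ and $\lambda_{uv} = 0$ for the three neighbours $v$ of $u$.
\end{defnot}

\noindent The decomposition of $\Phi_G$ into vertex and edge terms, and its evaluation on pairs of cycles, go back to \cite{chm}. We give the computation in order to keep track of the characteristic.

\begin{prop}
\label{dual}
The corank of $\Phi_G$ is the dimension of the space of relations on $G$.
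\end{prop}

\begin{proof}
Let $C = C(G)$, with components $C_u$. The torsion of $\Omega^1_C \otimes \omega_C^2$ has length one at each node. The quotient by the torsion is the direct sum of the line bundles $\Omega^1_{C_u} \otimes \omega_C^2$, which have degree $0$. Hence $H^1(\Omega^1_C \otimes \omega_C^2) = 0$, and $h^0(\Omega^1_C \otimes \omega_C^2)$ is the number of vertices plus the number of edges.

\noindent Consider the node $uv$. Let $s$ be the coordinate on $C_u$ taking the values $0, 1, -1$ at the nodes $uv, uv', uv''$, and define $t$ on $C_v$ in the same way. On $C_u$ a section of $\omega_C$ is
\[ x_{uv} \frac{ds}{s} + x_{uv'} \frac{ds}{s-1} + x_{uv''} \frac{ds}{s+1} = (x_{uv} - \alpha_{uv}s + \cdots) \frac{ds}{s}. \]
In terms of the generator $(ds/s, -dt/t)$ of $\omega_C$, it is therefore given by the function
\[ x_{uv} - \alpha_{uv}s + \alpha_{vu}t + \text{terms of higher order}. \]
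The completion of $\Omega^1_C$ at the node is $k[[s]]ds \oplus k[[t]]dt \oplus k \cdot s\,dt$ as a vector space, with $t\,ds = -s\,dt$. For flows $A, B$, the coefficient of $s\,dt$ in $\Phi_G(A \wedge B)$ is thus $-2\beta_{uv}(A,B)$. By (\ref{two}), the constant coefficient of $ds$ is $-2\ell_u(A,B)$.

\noindent Take one coefficient of the first kind for each edge and one of the second kind for each vertex. A section killed by those of the second kind is torsion, and a torsion section killed by those of the first kind is zero. So these functionals form a basis of $H^0(\Omega^1_C \otimes \omega_C^2)^*$. In this basis the kernel of the transpose of $\Phi_G$ is the space of relations.
\end{proof}

\begin{lemma}
\label{open}
Let $\mathcal{C} \to S$ be a family of stable curves with a geometric fibre $C(G)$ such that $\Phi_G$ is surjective. Then the Wahl map is surjective on all nearby fibres.
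\end{lemma}

\begin{proof}
Near a node, $\Omega^1_{\mathcal{C}/S}$ is the cokernel of a map $\mathcal{O} \to \mathcal{O}^2$ that is injective on fibres. Hence it is flat over $S$. By the vanishing of $H^1$ noted above, the direct image of $\Omega^1_{\mathcal{C}/S} \otimes \omega_{\mathcal{C}/S}^2$ is locally free near the given point and commutes with base change. The same is true for $\omega_{\mathcal{C}/S}$. So the Wahl maps are the fibres of a map of vector bundles.
\end{proof}

\noindent For a path $u, a, a'$ we set $\sigma(u,a,a') = 1$ if $a'$ follows $u$ in the cyclic order at $a$, and $\sigma(u,a,a') = -1$ otherwise. The two choices of $a'$ give opposite signs.

\begin{lemma}
\label{cycles}
Let $(\mu, \lambda)$ be a relation and let $A, B$ be oriented cycles.
\begin{itemize}
\item[(a)] If $A$ and $B$ are disjoint, then $\sum \pm \lambda_{uv} = 0$ for suitable signs, the sum being over the edges joining $A$ to $B$.
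\item[(b)] Suppose that $A \cap B$ is a single edge $uv$, which lies in no triangle, and that $\lambda$ is zero on all edges joining $A - \{u,v\}$ to $B - \{u,v\}$. Let $A$ pass through $a', a, u, v, c, c'$ and $B$ through $b', b, u, v, d, d'$, in this order. Set
\begin{equation}
\label{tilde}
\begin{aligned}
\tilde\mu_u &= \mu_u - 2\sigma(u,a,a')\lambda_{ua} - 2\sigma(u,b,b')\lambda_{ub}, \\
\tilde\mu_v &= \mu_v - 2\sigma(v,c,c')\lambda_{vc} - 2\sigma(v,d,d')\lambda_{vd}.
\end{aligned}
\end{equation}
Then $\tilde\mu_u \ell_u(A,B) + \tilde\mu_v \ell_v(A,B) = 0$, where $\ell_u(A,B)$ and $\ell_v(A,B)$ are $\pm 1$.
\end{itemize}
\end{lemma}

\begin{proof}
We evaluate (\ref{rel}) on $(A,B)$. The number $\ell_p(A,B)$ is zero unless $p$ lies on both cycles. The number $\beta_{pq}(A,B)$ is zero unless one of $p, q$ lies on $A$ and the other on $B$.

\noindent In case (a), for an edge $uv$ with $u \in A$ and $v \in B$ we have $\alpha_{uv}(A) = \pm 2$, $\alpha_{vu}(B) = \pm 2$ and $\alpha_{uv}(B) = 0$. Hence $\beta_{uv}(A,B) = \pm 4$.

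\noindent In case (b), only $u$, $v$ and the five edges containing one of them can contribute. Both $\alpha_{uv}$ and $\alpha_{vu}$ vanish on $A+B$, so $\beta_{uv}(A,B) = 0$. On the span of $A$ and $B$ we have $\alpha_{au} = \sigma(u,a,a')x_{ua}$, so that $\beta_{ua} = -2\sigma(u,a,a')\ell_u$ there, by (\ref{two}). The edges $ub$, $vc$, $vd$ are treated in the same way.
\end{proof}

\subsection{Relations and planarity}

Let $P$ be a connected graph without loops, possibly with multiple edges, with a cyclic order of the edges at each vertex. Thickening $P$ according to these orders and capping the boundary with discs gives a closed oriented surface $\Sigma$. If $y_1, \ldots, y_r \in Z(P)^*$ are the evaluations on the edges leaving a vertex $w$, in cyclic order, we set
\[ \theta_w = \sum_{i<j} y_i \wedge y_j. \]
As $\sum y_i = 0$, this does not depend on the starting edge. It changes sign when the order is reversed. The next fact is standard.

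\begin{lemma}
\label{ribbon}
We have $\sum_w \theta_w = 0$ if and only if $\Sigma$ is a sphere.
\end{lemma}

\begin{proof}
Represent two flows $A, B$ by $1$-cycles on $\Sigma$ that run along two parallel arcs in the band around each edge. In the disc around $w$ they are chains with boundaries $\sum y_i(A)p_i$ and $\sum y_j(B)q_j$. Order the points $p_i, q_j$ along the boundary circle, starting just before the first band. With a suitable global sign convention, the two chains have intersection number
\[ \sum_{p_i<q_j} y_i(A)y_j(B) = \frac12 \sum_{p_i<q_j} y_i(A)y_j(B) - \frac12 \sum_{p_i>q_j} y_i(A)y_j(B). \]
On the right, the terms with $i \neq j$ add up to $\frac12\theta_w(A,B)$. Those with $i = j$ cancel between the two ends of each band. So $\frac12\sum_w \theta_w$ is the pull-back of the intersection form under the surjection $Z(P) \to H_1(\Sigma,k)$. The intersection form is nondegenerate, and the lemma follows.
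\end{proof}

\noindent Let $M$ be a matching of $G$ and let $G/M$ be the graph obtained by contracting its edges, so that $Z(G/M) = Z(G)$. Choose any cyclic orders on $G/M$. At a vertex $u$ not covered by $M$ we have $\theta_u = \pm\ell_u$. At a vertex $w$ of degree $4$, the equation $\sum y_i = 0$ gives
\[ \theta_w = y_1 \wedge y_2 + y_3 \wedge y_4 = \tfrac12 (y_1-y_3) \wedge (y_2-y_4). \]
Hence, if $w$ comes from $uv \in M$,
\begin{equation}
\label{four}
\theta_w =
\begin{cases}
\pm\ell_u \pm \ell_v & \text{if the two edges from $u$ are consecutive}, \\
\pm\frac12\beta_{uv} & \text{if they alternate with the two edges from $v$}.
\end{cases}
\end{equation}

\begin{prop}
\label{planar}
\
\begin{itemize}
\item[(a)] If $G/M$ is planar for some matching $M$, then $\Phi_G$ is not surjective.
\item[(b)] Let $(\mu,\lambda)$ be a relation and let $U$ be a set of vertices with $G[U]$ connected. Suppose that for every $u \in U$ one of the four numbers $\mu_u$, $2\lambda_{uv}$ is $\pm 1$ and the other three are zero. Then the edges of $G[U]$ with $\lambda \neq 0$ form a matching $M$, and $G[U]/M$ is planar.
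\end{itemize}
\end{prop}

\begin{proof}
For (a), take the cyclic orders of a planar embedding. Lemma \ref{ribbon} and (\ref{four}) give a nonzero relation, and we apply Proposition \ref{dual}.

\noindent In (b) it is clear that $M$ is a matching. On flows supported in $G[U]$, the terms of (\ref{rel}) that involve a vertex outside $U$ vanish. So on $Z(G[U])$ we have
\begin{equation}
\label{restricted}
\sum_{u \in U} \mu_u\ell_u + \sum_{uv \in M} \lambda_{uv}\beta_{uv} = 0.
\end{equation}
If $\mu_u = \pm 1$, order the edges at $u$ so that $\theta_u = \mu_u\ell_u$. If $w$ comes from $uv \in M$, use (\ref{four}) to order the edges at $w$ so that $\theta_w = \lambda_{uv}\beta_{uv}$. Discarding the edges that leave $U$ does not change these forms on $Z(G[U])$. Any remaining vertex $u \in U$ lies on an edge leaving $U$. It has degree at most $2$ in $G[U]$, so $\theta_u = 0$. Thus (\ref{restricted}) says that $\sum \theta_w = 0$ on $G[U]/M$, and Lemma \ref{ribbon} applies.
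\end{proof}

\noindent By a theorem of Chudnovsky, Eppstein and Fischer \cite{cef}, the cubic graphs in (a) are exactly the cubic string graphs, that is, the cubic intersection graphs of arcs in the plane.

\begin{rem}
\label{examples}
Relations also arise from small cuts. Take two $3$-connected cubic graphs of large girth and delete a vertex from each. Add a new vertex with three new neighbours $w_1, w_2, w_3$, and match $w_1, w_2, w_3$ with the three vertices of degree $2$ in each of the two graphs. The result is a $3$-connected cubic graph of large girth. The values of a flow on the six matching edges satisfy two independent equations, and they determine its values on the other three new edges. So the seven forms attached to the four new vertices and to the three edges between them lie in $\bigwedge^2$ of a space of dimension $4$. They are dependent, and the Wahl map is not surjective.
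\end{rem}

\section{Some results on paths in cubic graphs}
\label{paths}

\noindent To apply Lemma \ref{cycles} we need many pairs of cycles near a given edge $uv$. In this section the {\bf depth} of a vertex is its distance from $\{u,v\}$.

\begin{defn}
\label{flex}
Suppose that the vertices of depth at most $2$ induce a tree. Let $a,b$ be the other neighbours of $u$, and $c,d$ those of $v$. A {\bf frame} at $uv$ is a choice of neighbours $a',b',c',d'$ of $a,b,c,d$ of depth $2$. A {\bf linkage} of the frame is a pair of nonadjacent paths in $G - \{u,v\}$ whose four ends are $a,b,c,d$ and whose four end edges are $aa',bb',cc',dd'$. Its {\bf type} is $ab|cd$, $ac|bd$ or $ad|bc$, according to the way the ends are paired. The edge $uv$ is {\bf flexible} if every frame at $uv$ has linkages of at least two types.
\end{defn}

\noindent The next lemma is a variant of the induced Menger theorem of \cite{hnst}; see also \cite{gkl}. The halving argument is that of \cite{hnst}. We run it with network flows in order to control where the paths end.

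\begin{lemma}
\label{halving}
Let $H$ be a graph of maximum degree at most $3$. Let $X_1, X_2, Y_1, Y_2$ be disjoint sets, each of $16$ vertices of degree $1$. Suppose that the vertices of $H$ are covered by a family $\mathcal{P}_0$ of $32$ disjoint paths from $X_1 \cup X_2$ to $Y_1 \cup Y_2$. Then $H$ contains two nonadjacent paths from $X_1 \cup X_2$ to $Y_1 \cup Y_2$ with one end in each of the four sets.
\end{lemma}

\begin{proof}
Call an edge of $H$ a rung if it lies on no path of $\mathcal{P}_0$. The rungs form a matching. Say that two rungs conflict if an edge joins them; this edge then lies on a path of $\mathcal{P}_0$. Each rung conflicts with at most four others. Five rungs cannot conflict pairwise, for their ten ends would span ten edges of a forest. By Brooks' theorem, the rungs split into four classes $M_1, \ldots, M_4$ with no conflict inside a class.

\noindent For $0 \leq i \leq 4$ we construct a family $\mathcal{P}_i$ of disjoint paths from $X_1 \cup X_2$ to $Y_1 \cup Y_2$ such that:
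\begin{itemize}
\item[(a)] it has $2^{4-i}$ ends in each of the four sets;
\item[(b)] every edge of $H$ between two vertices of $\mathcal{P}_i$ lies on a path of $\mathcal{P}_i$ or in some $M_j$ with $j>i$.
\end{itemize}
The family $\mathcal{P}_0$ is given, and $\mathcal{P}_4$ will prove the lemma.

\noindent Suppose that we have $\mathcal{P}_i$ with $i \leq 3$. Let $K$ be the union of its paths and of the edges of $M_{i+1}$ between its vertices. Let $\overline{K}$ be obtained from $K$ by contracting the latter edges. Sending $\frac12$ along each path of $\mathcal{P}_i$ gives a real network flow in $\overline{K}$ that carries at most $1$ through each vertex and exactly $2^{3-i}$ through each of the four sets. By the integrality theorem for network flows, $\overline{K}$ contains disjoint paths from $X_1 \cup X_2$ to $Y_1 \cup Y_2$ with $2^{3-i}$ ends in each set. In the subgraph of $K$ induced on the preimage of each of them, choose a shortest path with the same ends. These paths form $\mathcal{P}_{i+1}$. They are disjoint, each is induced in $K$, and (a) holds.

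\noindent To prove (b) it remains to see that no edge $pq$ of $K$ joins two different paths of $\mathcal{P}_{i+1}$. Such an edge is not in $M_{i+1}$, because the paths in $\overline{K}$ are disjoint. The ends of the paths have degree $1$ in $H$, so $p$ and $q$ are interior vertices of their paths and have degree $3$ in $K$. Hence each lies on an edge of $M_{i+1}$. These two rungs conflict, a contradiction.
\end{proof}

\begin{prop}
\label{linkage}
Let $uv$ be an edge of $G$ such that the vertices of depth at most $7$ induce a tree. If $uv$ is not flexible, then the vertices of $G$ can be divided into two parts, joined by at most $69$ edges, each of which contains a connected subgraph having a cycle and a vertex of depth $2$.
\end{prop}

\begin{proof}
Suppose that there is no such division, and fix a frame. Let $a'',b'',c'',d''$ be the vertices of depth $2$ not in the frame, and set
\[ D = \{u,v,a,b,c,d,a'',b'',c'',d''\}, \qquad G' = G - D. \]
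Exactly $12$ edges leave $D$. Let $T_a$ consist of $a'$ and its descendants of depth at most $6$, and define $T_b,T_c,T_d$ likewise. Each of these sets has $31$ vertices, $16$ of them of depth $6$, and is left by $32$ edges of $G'$. Divide $a,b,c,d$ into two pairs in any way, and let $T$ and $T'$ be the unions of the corresponding sets.

\begin{claim}
\label{menger}
There are $64$ edge-disjoint paths from $T$ to $T'$ in $G'$.
\end{claim}

\noindent {\it Proof of the claim.} Otherwise, by Menger's theorem, the vertices of $G'$ split into $W \supset T$ and $W' \supset T'$, joined by at most $63$ edges. Let $K$ be the union of the components of $G[W]$ that meet $T$, and let $r \in \{1,2\}$ be their number. Let $j$ be the number of children of $a'',b'',c'',d''$ lying in $K$. Then $2+j$ edges join $K$ to $D$, so at most $65+j$ edges of $G$ leave $K$.

\noindent If $r=2$, then $|K| \geq 62+j$. If $r=1$, then $K$ also contains two vertices of depth $7$, so $|K| \geq 64+j$. If $K$ were a forest, it would be left by $|K|+2r \geq 66+j$ edges. Hence a component of $K$ has a cycle, and this component contains a vertex of the frame. The same holds in $W'$. Now add $D$ to one of $W, W'$ that receives at least $6$ of its $12$ edges. The two parts are joined by at most $69$ edges, contrary to our assumption. This proves the claim.

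\smallskip

\noindent {\it Conclusion of the proof of Proposition {\rm \ref{linkage}}.} We may assume that the $64$ paths meet $T \cup T'$ only in their ends. Their interiors are disjoint, since $G$ is cubic. They use all the edges of $G'$ leaving $T$ and $T'$, so each vertex of depth $6$ in $T \cup T'$ is an end of exactly two of them. Thus the paths are the edges of a $2$-regular bipartite multigraph on these vertices. A perfect matching of this multigraph gives $32$ disjoint paths. Let $H$ be the subgraph of $G$ induced on their vertices.

\noindent Let $z$ be an end of one of these paths. The parent of $z$ is not in $H$, and one child of $z$ is interior to a discarded path. So $z$ has degree $1$ in $H$. Lemma \ref{halving} now gives two nonadjacent paths from $T$ to $T'$ whose union meets each of $T_a,T_b,T_c,T_d$ in a single vertex, which is an end. Extend them through the tree up to $a,b,c,d$. Every neighbour of a vertex added on the way to $a$ lies in $T_a \cup \{a,a'',u\}$, and similarly for $b,c,d$. So the extended paths are still nonadjacent, and they form a linkage of the frame.

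\noindent The type of this linkage differs from the division into pairs that we started with. That division was arbitrary, so at least two types occur. Hence $uv$ is flexible.
\end{proof}

\section{Relations on cubic graphs}
\label{vanishing}

\subsection{Flexible edges}

Given a relation $(\mu,\lambda)$ and a vertex $u$, we set
\[ \nu(u) = \mu_u^2 + \sum_v (2\lambda_{uv})^2, \]
where $v$ runs over the three neighbours of $u$.

\begin{lemma}
\label{local}
Let $(\mu,\lambda)$ be a relation.
\begin{itemize}
\item[(a)] If the three edges at $u$ are flexible, then at most one of the four terms of $\nu(u)$ is nonzero.
\item[(b)] If $uv$ is an edge and all edges at $u$ and $v$ are flexible, then $\nu(u) = \nu(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $uv$ be a flexible edge. Fix a frame and define $\tilde\mu_u, \tilde\mu_v$ by (\ref{tilde}).

\noindent A linkage of type $ab|cd$ closes up, through $u$ and $v$, to two disjoint cycles joined only by $uv$. It gives $\lambda_{uv} = 0$ by Lemma \ref{cycles}(a). A linkage of either of the other types closes up to two cycles $A \ni a$ and $B \ni b$ as in Lemma \ref{cycles}(b), possibly with $c$ and $d$ exchanged. Passing from one of these types to the other preserves $\ell_u(A,B)$ and changes the sign of $\ell_v(A,B)$. So, for every frame, at least two of the following equations hold:
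\begin{equation}
\label{three}
\lambda_{uv} = 0, \qquad \tilde\mu_u = \tilde\mu_v, \qquad \tilde\mu_u = -\tilde\mu_v.
\end{equation}

\noindent If $\lambda_{uv} \neq 0$, then $\tilde\mu_u = 0$ for every frame. This means that $\mu_u \pm 2\lambda_{ua} \pm 2\lambda_{ub} = 0$ for all four choices of signs, so $\mu_u = \lambda_{ua} = \lambda_{ub} = 0$. This proves (a).

\noindent In (b), if $\lambda_{uv} \neq 0$, then $\nu(u) = 4\lambda_{uv}^2 = \nu(v)$ by (a). If $\lambda_{uv} = 0$, then (a) gives $\nu(u) = \tilde\mu_u^2$ and $\nu(v) = \tilde\mu_v^2$, and these are equal by (\ref{three}).
\end{proof}

\begin{prop}
\label{dense}
Let $U$ be a set of vertices such that every edge meeting $U$ is flexible. Suppose that $G[U]$ is connected, has girth at least $24$, and has more than $\frac65|U|$ edges. Then every relation on $G$ vanishes at all vertices of $U$.
\end{prop}

\begin{proof}
By Lemma \ref{local}(b), $\nu$ is constant on $U$. If the constant is zero, we are done by Lemma \ref{local}(a). Otherwise we scale the relation so that $\nu = 1$ on $U$. By Lemma \ref{local}(a) and Proposition \ref{planar}(b), there is a matching $M$ with $G[U]/M$ planar.

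\noindent A cycle of length $m$ in $G[U]/M$ lifts to a cycle of length at most $2m$ in $G[U]$. So $G[U]/M$ has girth at least $12$. By Euler's formula it has at most $\frac65(|U|-|M|)$ edges. Then $G[U]$ has at most $\frac65(|U|-|M|)+|M| \leq \frac65|U|$ edges, a contradiction.
\end{proof}

\subsection{Isolated cycles}

Let $\Gamma$ be a cycle of length $m$, and let $B_\Gamma$ be the set of vertices at distance at most $R$ from it. We denote by $Z_\Gamma$ the space of antisymmetric functions on the oriented edges meeting $B_\Gamma$ that satisfy the flow condition at the vertices of $B_\Gamma$. The forms $\ell_u$ and $\beta_{uv}$ attached to the vertices and edges of $G[B_\Gamma]$ are defined on $Z_\Gamma$.

\begin{lemma}
\label{short}
Suppose that $\Gamma$ is the only cycle of $G[B_\Gamma]$. The space of linear dependences among these forms on $Z_\Gamma$ has dimension $3$ if $m=3$, dimension $2$ if $m=4$, and is zero if $m \geq 5$.
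\end{lemma}

\begin{proof}
Let $u_i$, $i \in \mathbb{Z}/m$, be the vertices of $\Gamma$, and set $x_i = x_{u_iu_{i+1}}$. For $w \in B_\Gamma - \Gamma$ let $p(w)$ be the neighbour of $w$ closer to $\Gamma$. The values on the two other edges at $w$ are determined by their sum and their difference. Hence the $x_i$ and the $\alpha_{wp(w)}$ form a basis of $Z_\Gamma^*$.

\noindent Consider a dependence with coefficients $(\mu,\lambda)$. Suppose that $(\mu_w, \lambda_{p(w)w}) \neq (0,0)$ for some $w \notin \Gamma$. Choose such a $w$ as far from $\Gamma$ as possible, and set $p = p(w)$. By (\ref{two}), the terms involving the basis element $\alpha_{wp}$ add up to
\[ \big(\tfrac12\mu_w x_{wp} + \lambda_{pw}\alpha_{pw}\big) \wedge \alpha_{wp}. \]
The forms $x_{wp}$ and $\alpha_{pw}$ are independent and do not involve $\alpha_{wp}$. So this expression is nonzero, a contradiction.

\noindent Thus only the $2m$ forms attached to the vertices and edges of $\Gamma$ occur. They are
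\[ \ell_{u_i} = \pm x_{i-1} \wedge x_i, \qquad \beta_{u_iu_{i+1}} = \pm (x_i - 2x_{i-1}) \wedge (x_i - 2x_{i+1}). \]
They have the same span as the forms $x_{i-1} \wedge x_i$ and $x_{i-1} \wedge x_{i+1}$. This span has dimension $3$ if $m=3$, dimension $6$ if $m=4$, and dimension $2m$ if $m \geq 5$.
\end{proof}

\subsection{Graphs of given genus}

The next lemma expresses the known link between planarity and the vertex part of the Wahl map; compare \cite{mi}, \cite{ha}.

\begin{lemma}
\label{vertex}
If $G$ is $3$-connected, nonplanar and without triangles, then a relation with $\lambda = 0$ is zero.
\end{lemma}

\begin{proof}
By Menger's theorem, every edge $uv$ is the intersection of two cycles. So $\mu_u = \pm\mu_v$ by Lemma \ref{cycles}(b). If $\mu \neq 0$, we may scale it so that $\mu_u = \pm 1$ for all $u$. Then $G$ is planar by Proposition \ref{planar}(b).
\end{proof}

\noindent As in \cite{chm}, we use generalized Petersen graphs. For odd $n \geq 9$, let $G_n$ have vertices $p_i,q_i$ and edges $p_ip_{i+1}$, $p_iq_i$, $q_iq_{i+2}$, for $i \in \mathbb{Z}/n$. For odd $n \geq 11$, let $G'_n$ be obtained from $G_n$ by subdividing $p_0q_0$ and $p_5q_5$ with new vertices $y$ and $z$, and adding the edge $yz$. The genera of $G_n$ and $G'_n$ are $n+1$ and $n+2$.

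\begin{prop}
\label{petersen}
The Wahl maps of $G_n$ and $G'_n$ are surjective.
\end{prop}

\begin{proof}
The graph $G_n$ consists of two cycles joined by a perfect matching, so it is $3$-connected. Subdividing two edges and joining the new vertices preserves $3$-connectedness, so the same holds for $G'_n$. Neither graph has a triangle. Neither is planar, because the two cycles and the edges $p_iq_i$ with $0 \leq i \leq 4$ form a subdivision of the Petersen graph. By Lemma \ref{vertex} and Proposition \ref{dual}, it suffices to show that $\lambda = 0$ in every relation. We use Lemma \ref{cycles}(a).

\noindent Let $\Pi_i$ be the pentagon $(p_{i-1},p_i,p_{i+1},q_{i+1},q_{i-1})$ of $G_n$. The five edges leaving it end at $p_{i\pm2}$, $q_i$ and $q_{i\pm3}$. Each cycle in the following table is disjoint from $\Pi_0$ and is joined to it only by the edge shown.
\[
\begin{array}{l|l}
\text{cycle} & \text{edge} \\ \hline
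\Pi_3 & p_1p_2 \\
\Pi_4 & q_1q_3 \\
(q_0,q_2,q_4,p_4,p_5,\ldots,p_{n-4},q_{n-4},q_{n-2}) & p_0q_0
\end{array}
\]
Translating the indices, we get such a pair of cycles for every edge. So $\lambda = 0$ on $G_n$.

\noindent Now let $n \geq 11$. The pentagons $\Pi_1$ and $\Pi_6$ are nonadjacent in $G_n$, so their subdivisions in $G'_n$ are joined only by $yz$. Hence $\lambda_{yz} = 0$. For an edge $e$ of $G_n$ that has not been subdivided, the two cycles found above are joined in $G'_n$ only by $e$ and possibly $yz$. So $\lambda$ is zero on $e$. Next, $p_0y$ is the only edge joining the disjoint cycles
\[ \Pi_0 \quad \text{and} \quad (y,z,p_5,p_4,q_4,q_2,q_0), \]
and $yq_0$ is the only edge joining the disjoint cycles
\[ (p_0,y,z,q_5,q_3,q_1,p_1) \quad \text{and} \quad (q_0,q_2,q_4,q_6,p_6,p_7,\ldots,p_{n-2},q_{n-2}). \]
The symmetry $i \mapsto 5-i$ takes care of $p_5z$ and $zq_5$.
\end{proof}

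\section{Proof of the main theorem and its corollaries}
\label{proofs}

\begin{proof}[Proof of the theorem]
Let $G$ be as in (i). By Proposition \ref{linkage} all its edges are flexible. Proposition \ref{dense}, applied to the set of all vertices, shows that every relation is zero. Hence $\Phi_G$ is surjective by Proposition \ref{dual}.

\noindent Part (iii) follows from Proposition \ref{petersen}, since the $G_n$ cover all even genera from $10$ on, and the $G'_n$ all odd genera from $13$ on.

\noindent To prove (ii), set $L = \max\{24, \lceil 69/\eps \rceil\}$ and $R = L+3$. Choose $\rho \geq R+4$ with $2^{\rho-R}-1 > 1/\eps$, and let $N = 2^{\rho+1}L$. Call a cycle short if its length is at most $L$.

\noindent The ball of radius $\rho$ around a short cycle has at most $2^\rho L$ vertices. By the hypothesis on subgraphs, these balls are pairwise disjoint and each induces a graph with only one cycle. In particular, for $r \leq \rho$, the ball of radius $r$ around a short cycle of length $m$ has exactly $2^rm$ vertices. Let $B_\Gamma$ be the ball of radius $R$ around the short cycle $\Gamma$, and let $U$ be the complement of the union of the $B_\Gamma$. We check the hypotheses of Proposition \ref{dense}.

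\noindent The girth of $G[U]$ exceeds $L \geq 24$. If $G$ has $n$ vertices, then at most $2^{R-\rho}n \leq n/16$ of them lie outside $U$. So $G[U]$ has at least $\frac32n - \frac{3}{16}n > \frac65|U|$ edges.

\noindent Suppose that $G[U]$ is disconnected, and let $W$ be a component with at most $n/2$ vertices. Every edge leaving $W$ goes to some $B_\Gamma$. Its end in $W$ is the root of a binary tree of $2^{\rho-R}-1$ vertices of $W$, at distances $R+1, \ldots, \rho$ from $\Gamma$. Different edges give disjoint trees. So fewer than $\eps|W|$ edges leave $W$, which is impossible.

\noindent Finally, let $uv$ be an edge meeting $U$. It has distance at least $R$ from every short cycle. Hence the vertices at distance at most $7$ from it induce a tree, as otherwise they would span a cycle of length at most $16$. If $uv$ were not flexible, the smaller of the two parts in Proposition \ref{linkage} would have at most $69/\eps \leq L$ vertices. It would then contain a short cycle at distance at most $L+2 < R$ from $uv$. So $uv$ is flexible.

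\noindent By Proposition \ref{dense}, every relation involves only vertices and edges of the graphs $G[B_\Gamma]$. The restriction map
\[ Z(G) \to \bigoplus_\Gamma Z_\Gamma \]
is surjective. Indeed, an element of the target has total inflow zero into $U$, so it can be completed to a flow along a spanning tree of $G[U]$. Therefore $\bigoplus_\Gamma \bigwedge^2 Z_\Gamma^*$ embeds in $\bigwedge^2 Z(G)^*$, and the space of relations is the direct sum of the spaces computed in Lemma \ref{short}. Its dimension is $3c_3(G)+2c_4(G)$, and (ii) follows from Proposition \ref{dual}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
We use three known properties of a uniformly random cubic graph as $g \to \infty$. First, there is an $\eps>0$ such that it is an $\eps$-expander with probability tending to $1$ \cite{bo}. Second, for fixed $N$, with probability tending to $1$ no subgraph on at most $N$ vertices has more edges than vertices. Third, $c_3$ and $c_4$ converge jointly to independent Poisson variables of means $4/3$ and $2$. For the last two facts see \cite[Section 2]{wo}.

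\noindent The first two facts allow us to apply part (ii) of the theorem. By the third, the probability that $c_3 = c_4 = 0$ tends to $e^{-4/3-2} = e^{-10/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Statement (b) follows from part (i) of the theorem, Lemma \ref{open} and \cite{wa}. If $\chr k \neq 2$, then (a) follows from part (iii), Lemma \ref{open} and the irreducibility of $\overline{\mathcal{M}}_g$ \cite{dm}.

\noindent If $\chr k = 2$, then $f\,dh - h\,df = d(fh)$. So $\Phi_C(f\tau \wedge h\tau)$ depends only on the product $fh\tau^2 \in H^0(\omega_C^2)$, and it depends on it linearly. The rank of $\Phi_C$ is therefore at most $3g-3$, whereas its target has dimension $5g-5$.
\end{proof}

\end{document}
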